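\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Univ}{{\rm Univ}}

\title{Local equivalences of webs of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near a general point, a web of curves on a projective variety is a finite collection of foliations. Hwang proved that a local equivalence between two such webs is a branch of a generically finite algebraic correspondence when the webs are pairwise non-integrable and bracket-generating. We give a short proof which stays inside one coordinate neighborhood and needs only the chain rule and elementary properties of algebraic functions. We also shorten the proof of his application to webs of lines on manifolds of Picard number 1, where the equivalence extends to a biregular morphism.
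\end{abstract}

\maketitle

\section{Introduction}

A web of curves on a projective variety is an algebraic family of curves with a finite, positive number of members through a general point (Definition \ref{d.web}). Around such a point the members arrange themselves into finitely many foliations. A holomorphic map preserving these foliations can be transcendental, as the map $(x,y)\mapsto(e^x,e^y)$ shows for the two rulings of $\BP^1\times\BP^1$. The purpose of this article is to give an elementary proof of the following theorem of Hwang, which says when this cannot happen.

\begin{theorem}\label{t.main}
Let $\sW$ and $\sW'$ be webs of curves on projective varieties $X$ and $X'$. Suppose that, in the sense of Definition \ref{d.PB}, the web $\sW$ is
\begin{itemize}
\item[(P)] pairwise non-integrable and
\item[(B)] bracket-generating.
\end{itemize}
Suppose that a biholomorphic map $\varphi:U\to U'$, with $U\subset X$ and $U'\subset X'$ connected and open, carries germs of members of $\sW$ to germs of members of $\sW'$. Then the Zariski closure $\Gamma\subset X\times X'$ of the graph of $\varphi$ is a projective variety, generically finite over each factor.
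\end{theorem}

This is Theorem 1.3 of \cite{Hw}, without the hypotheses on $\sW'$ and $\varphi^{-1}$ stated there, which we will not need. The only earlier proof we know is the one in Sections 2--5 of \cite{Hw}, which develops the method of \cite{HM01}. It embeds auxiliary families of curves in jet spaces of high order, shows that the foliation generated by the web has algebraic leaves, and builds a tower of fiber products by attaching complete curves. The map is then continued meromorphically up the tower, the target being changed by a correspondence at each level.

We use none of these constructions. Instead of continuing $\varphi$, we show that its components are algebraic functions where they are already defined. There are two steps, one for each hypothesis.

\smallskip
\textsf{Step 1}. Fix one foliation of the web. By (P), the slope of a second foliation, measured in the leaf space of the first, is a coordinate along the leaves of the first. This gives an explicit formula (\ref{e.key}) for $\varphi$ in terms of the induced map of leaf spaces and its first derivatives.

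\textsf{Step 2}. Take a submanifold of the largest dimension on which all derivatives of $\varphi$ are algebraic. The formula forces it to be tangent to every foliation of the web. By (B), it is open.

\smallskip
\textsf{Step 1} is a first-order form of Proposition 3.11 of \cite{Hw}, and the formula is the classical rule by which a point transformation acts on slopes. The idea in \textsf{Step 2} of carrying all derivatives along chains of subvarieties comes from CR geometry, where Baouendi, Ebenfelt and Rothschild \cite{BER} and Zaitsev \cite{Za} applied it to Segre sets. Closely related are the theorems of Sharipov and Sukhov \cite{SS} and Merker \cite{Me}, which deduce the algebraicity of a function from its algebraicity on sufficiently many families of curves. Merker's version allows bracket-generating families and could be quoted after \textsf{Step 1}. We do not rely on any of these results, because the formula makes a direct argument very short.

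\medskip
Theorem \ref{t.main} was devised in order to prove the following, which is Theorem 1.2 of \cite{Hw}. We give a complete proof of it as well.

\begin{theorem}\label{t.line}
Let $X,X'\subset\BP^N$ be projective manifolds of dimension $n\geq2$ and Picard number 1, each having a finite, positive number of lines through its general point. Let $\sW$ and $\sW'$ be webs of lines on $X$ and $X'$. If $\varphi:U\to U'$ is a biholomorphic map of connected open subsets under which germs of members of $\sW$ and of $\sW'$ correspond to each other, then $\varphi$ is the restriction of a biregular morphism $X\to X'$.
\end{theorem}

The condition $n\geq 2$, tacit in \cite{Hw}, only excludes the case where $X$ is itself a line. As explained in \cite{Hw}, Theorem \ref{t.line} is the case of Theorem 1.1 there that was left open by \cite{HM01}. Our proof keeps Hwang's key geometric idea, a degeneration of lines meeting two skew lines (Lemma \ref{l.skew}). The saving comes from letting it prove (P) as well, and from using one local deck transformation in place of the theory of pleated webs.

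\medskip
Section \ref{s.Nash} collects the calculus of algebraic functions. Section \ref{s.web} recalls the definitions and constructs the slope coordinate. The proof of Theorem \ref{t.main} is completed in Section \ref{s.proof}. Sections \ref{s.line} and \ref{s.last} are needed only for Theorem \ref{t.line}.

\medskip
{\bf Convention}

\begin{itemize}
\item[1.] The ground field is $\C$. Varieties are reduced and irreducible. The word `open' without qualification refers to the Euclidean topology.
\item[2.] As in the proof in \cite{Hw}, the set $U$ in Theorem \ref{t.main} is regarded as an analytic variety, that is, as irreducible. This is automatic when $X$ is normal. If $U$ has several irreducible components, our proof gives one variety $\Gamma$ for each of them.
\item[3.] Statements in \cite{Hw} are numbered as in the arXiv version.
\end{itemize}

\section{Nash functions}\label{s.Nash}

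\begin{definition}
A holomorphic function on an open subset of $\C^n$ is {\em Nash} if its germs are algebraic over $\C(x_1,\dots,x_n)$. A map or a vector field is Nash if its components are. A biholomorphic Nash map onto an open subset of $\C^n$ is a system of {\em Nash coordinates}.
\end{definition}

The following facts are classical.

\begin{lemma}\label{l.Nash}
Sums, products, holomorphic quotients and partial derivatives of Nash functions are Nash. Compositions of Nash maps and inverses of biholomorphic Nash maps are Nash.
\end{lemma}

\begin{proof}
Algebraic elements form a field, and differentiating the minimal polynomial takes care of derivatives. Let $g(u)$ be a germ of a Nash map. If $g$ is submersive, its components are algebraically independent. So for a Nash function $h$, the germ $h\circ g$ is algebraic over $\C(g)$, hence over $\C(u)$. If $g$ is biholomorphic, its components form a transcendence basis of $\C(u,g)$, so $g^{-1}$ is Nash. For arbitrary $g$, the submersive case shows that $h(g(u)+v)$ is Nash in $(u,v)$. We may then set the variables $v_k$ to zero one at a time, because an irreducible polynomial relation satisfied by a Nash germ is not divisible by $v_k$.
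\end{proof}

\begin{definition}\label{d.along}
A $k$-dimensional {\em Nash submanifold} $Z\subset\C^n$ is a locally closed submanifold given with a Nash embedding $\gamma:\Omega\to\C^n$ with image $Z$, where $\Omega\subset\C^k$ is open and nonempty. A holomorphic map $h$ from a neighborhood of $Z$ to $\C^m$ is {\em Nash along} $Z$ if $(\partial^\alpha h)\circ\gamma$ is Nash for every multi-index $\alpha\in{\mathbb Z}_{\geq0}^n$.
\end{definition}

Note that derivatives in all $n$ directions are included, and that every holomorphic map is Nash along a point.

\begin{lemma}\label{l.along}
Let $h$ be Nash along $Z$.
\begin{itemize}
\item[(1)] If $F$ is a Nash map defined near $h(Z)$, then $F\circ h$ is Nash along $Z$.
\item[(2)] If $w$ is a Nash vector field near $Z$, then $w(h)$ is Nash along $Z$.
\end{itemize}
Moreover, any Nash coordinates may be used for the derivatives in Definition \ref{d.along}.
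\end{lemma}

\begin{proof}
Each derivative of $F\circ h$ is a polynomial in the components of the maps $(\partial^\beta F)\circ h$ and $\partial^\beta h$. Each derivative of $w(h)$ is a polynomial in the derivatives of the components of $w$ and $h$. By Lemma \ref{l.Nash}, all of these become Nash when composed with $\gamma$. The last assertion follows from (2), since the coordinate vector fields of one Nash coordinate system are Nash in any other.
\end{proof}

\section{Pairwise non-integrable and bracket-generating webs}\label{s.web}

The two definitions below are those of \cite{Hw}.

\begin{definition}\label{d.web}
Let $X$ be a projective variety of dimension $n$. A {\em web of curves} on $X$ is a finite union $\sW$ of $(n-1)$-dimensional projective subvarieties of the Chow variety of 1-cycles, each of which covers $X$ and has a reduced and irreducible general member. We write
$$\Univ_{\sW}=\{(C,x)\in\sW\times X:\ x\in C\}$$
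and denote its projections by $\rho:\Univ_{\sW}\to\sW$ and $\mu:\Univ_{\sW}\to X$.
\end{definition}

By generic smoothness, there is a nonsingular dense Zariski open subset $X_{\rm reg}\subset X$ over which $\mu$ is an unramified covering, of degree $d$ say, and $\rho$ is a submersion to the smooth locus of $\sW$. Let $U\subset X_{\rm reg}$ be small, open and connected. Composing the $d$ sections of $\mu$ over $U$ with $\rho$, we obtain submersions $\pi_i:U\to\sW$ and foliations
$$W_i:=\ker{\rm d}\pi_i\subset T(U),\qquad 1\leq i\leq d.$$
These form the {\em web-structure} on $U$. The germs of their leaves are exactly the germs of members of $\sW$. Shrinking $X_{\rm reg}$, we assume that the $W_i$ are distinct at every point.

Use rational functions as local coordinates on $X$ and on $\sW$. Then $U$ becomes an open subset of $\C^n$ and {\em each $\pi_i:U\to\C^{n-1}$ is Nash}, because $\mu$ is generically finite. After shrinking $U$, a linear function $t_i$ completes $\pi_i$ to Nash coordinates $(\pi_i,t_i)$. The last coordinate vector field $w_i$ of this system is a Nash generator of $W_i$.

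\begin{definition}\label{d.PB}
The web $\sW$ is {\em pairwise non-integrable} if, on every such $U$, each index $i$ admits an index $j\neq i$ for which $W_i+W_j$ is not integrable. It is {\em bracket-generating} if, on every such $U$, the fields $w_1,\dots,w_d$ and their iterated Lie brackets span the tangent space at a general point.
\end{definition}

The condition (P) enters through the following observation.

\begin{proposition}\label{p.slope}
Suppose that $W_i+W_j$ is not integrable. After renumbering the components $s_1,\dots,s_{n-1}$ of $\pi_i$ and passing to a nonempty open subset of $U$, the slope
$$\tau:=\frac{w_j(s_2)}{w_j(s_1)}$$
has nowhere vanishing denominator, and $(\pi_i,\tau)$ is a system of Nash coordinates. The slope is unchanged if $w_j$ is replaced by any holomorphic generator of $W_j$.
\end{proposition}

\begin{proof}
Work in the coordinates $(s,t)=(\pi_i,t_i)$. Since $W_j\neq W_i$, we may assume that $w_j(s_1)$ has no zeros. Then $W_j$ is generated by the Nash vector field
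$$w=\partial_{s_1}+\sum_{k\geq2}a_k\,\partial_{s_k}+b\,\partial_t,\qquad a_k=\frac{w_j(s_k)}{w_j(s_1)}.$$
If every $\partial_ta_k$ vanished identically, then $[\partial_t,w]=(\partial_tb)\,\partial_t$, and $W_i+W_j$ would be integrable. So we may assume that $\partial_ta_2\not\equiv0$. Near a point where $\partial_ta_2\neq0$, the functions $(s,a_2)$ are coordinates. The last assertion is clear.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

\begin{proof}
By the identity theorem, $\Gamma$ is irreducible and does not change when $U$ is replaced by a nonempty open subset. So we may assume that $U$ and $U'=\varphi(U)$ are connected open subsets of $\C^n$ with web-structures as in Section \ref{s.web}. At each point, ${\rm d}\varphi$ takes $W_i$ to one of the foliations on $U'$. Since $U$ is not a finite union of proper analytic subsets, one foliation serves at all points. Call it $W'_i=\ker{\rm d}\pi'_i$. By (B), we may also assume that the $w_i$ and their iterated brackets span the tangent space at every point of $U$.

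\smallskip
\textsf{Step 1}. For each $i$, use (P) to choose $j=j(i)$ such that $W_i+W_j$ is not integrable. Then $W'_i+W'_j$ is not integrable either. Applying Proposition \ref{p.slope} on $U'$ for each $i$ in turn, and shrinking $U$ accordingly, we obtain Nash coordinates $(\pi'_i,\tau'_i)$ on $U'$, where $\tau'_i$ is the slope of $W'_j$.

Fix $i$ and put $\psi=(\psi_1,\dots,\psi_{n-1}):=\pi'_i\circ\varphi$. This map is constant along the leaves of $W_i$. Computing $\tau'_i$ with the generator $\varphi_*w_j$ of $W'_j$ gives $\tau'_i\circ\varphi=w_j(\psi_2)/w_j(\psi_1)$, with nowhere vanishing denominator. Therefore
\begin{equation}\label{e.key}
\varphi=(\pi'_i,\tau'_i)^{-1}\circ\Big(\psi,\ \frac{w_j(\psi_2)}{w_j(\psi_1)}\Big).
\end{equation}
Apply Lemma \ref{l.along} to (\ref{e.key}) and to $\psi=\pi'_i\circ\varphi$. For every Nash submanifold $Z\subset U$, we obtain
\begin{equation}\label{e.iff}
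\varphi\mbox{ is Nash along }Z\iff\psi\mbox{ is Nash along }Z.
\end{equation}

\smallskip
\textsf{Step 2}. Among the Nash submanifolds of $U$ along which $\varphi$ is Nash, choose one of the largest dimension, say $Z=\gamma(\Omega)$. This is possible because points qualify. We claim that each $W_i$ is tangent to $Z$.

Suppose that $W_i$ is not tangent to $Z$ at $\gamma(u_0)$. In the Nash coordinates $(s,t)=(\pi_i,t_i)$, write $\gamma(u)=(s(u),t(u))$. Then $u\mapsto s(u)$ is an immersion at $u_0$. Hence
$$(u,t)\longmapsto(s(u),t),\qquad (u,t)\mbox{ near }(u_0,t(u_0)),$$
parametrizes a Nash submanifold $\widehat Z$ of dimension $\dim Z+1$. The map $\psi=\pi'_i\circ\varphi$ does not depend on $t$, and neither do its derivatives in these coordinates. Thus, for every $\alpha$,
$$(\partial^\alpha\psi)(s(u),t)=(\partial^\alpha\psi)(\gamma(u)).$$
The right hand side is Nash by (\ref{e.iff}). So $\psi$ is Nash along $\widehat Z$, and by (\ref{e.iff}) again, so is $\varphi$. This contradicts the choice of $Z$ and proves the claim.

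Brackets of vector fields tangent to $Z$ are tangent to $Z$. By the claim and (B), we get $\dim Z=n$. So $Z$ is open, and $\varphi=(\varphi\circ\gamma)\circ\gamma^{-1}$ is Nash on it. The function field of $\Gamma$ is generated by $\C(X)$ and $\varphi^*\C(X')$, and is therefore algebraic over $\C(X)$. Thus $\dim\Gamma=n$. The images of the two projections contain $U$ and $U'$, so both projections are surjective and generically finite.
\end{proof}

\begin{remark}
The proof uses less than (P) and (B). It is enough that those $W_i$ which have a non-integrable partner $W_j$ generate the tangent space under brackets at a general point.
\end{remark}

\section{Webs of lines}\label{s.line}

In this section, $X$ and $\sW$ are as in Theorem \ref{t.line}, and $\sV$ is an irreducible component of $\sW$. Let $\sL$ be the reduced scheme of all lines on $X$. We write $\rho$ and $\mu$ also for the projections of its universal family.

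\begin{definition}\label{d.transverse}
For a line $C\subset X$ and $x\in C$, let $V_x(C)$ be the image of the evaluation $H^0(C,T(X)|_C)\to T_x(X)$. The line is {\em free} if $V_x(C)=T_x(X)$ for one, equivalently every, $x\in C$. We call a line $E\subset X$ {\em transverse} if it is free and $T_x(E)\not\subset V_x(C)$ whenever a non-free line $C$ meets $E$ at $x$.
\end{definition}

We use the following standard facts.
\begin{itemize}
\item[(a)] The free lines form a smooth Zariski open subset of $\sL$, of dimension $-K_X\cdot C+n-3$ at $C$, over which $\mu$ is a smooth morphism. The non-free lines cover a proper closed algebraic subset $B\subset X$. See II.3 of \cite{Ko}.
\item[(b)] A Fano manifold is simply connected (Chapters 4 and 5 of \cite{De}), and remains so when a closed algebraic subset of codimension at least 2 is removed. By Kodaira vanishing, $H^k(\sO)=0$ for $k>0$. Consequently it has no nonzero holomorphic $k$-form for $k>0$, and a numerically trivial line bundle on it is trivial.
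\end{itemize}
Since $X$ has Picard number 1, every line meets every hypersurface, and all lines have the same anticanonical degree. By (a) and the finiteness assumption, this degree is 2. So $X$ is Fano, $\mu$ is \'etale along free lines, and $\sV$ is a component of $\sL$ whose general member is free.

\begin{lemma}\label{l.general}
The family $\sV$ has the following properties.
\begin{itemize}
\item[(1)] Given a closed algebraic subset $K\subsetneq X$, a general member of $\sV$ meets $K$ only at points where $K$ is a smooth hypersurface, and crosses it transversally there.
\item[(2)] A general member of $\sV$ is transverse.
\item[(3)] The union of the non-free members of $\sV$ contains a hypersurface.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Work over the free members, where $\mu$ is \'etale. The inverse image of a set of codimension at least 2 cannot dominate $\sV$. Apply generic smoothness to $\rho$ on the inverse image of the rest of $K$.

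(2) Divide the non-free locus of $\sL$ into finitely many smooth locally closed subvarieties $\sS$. The points at which $\mu|_{\rho^{-1}(\sS)}$ has rank at most $n-2$ are mapped into a closed algebraic set of dimension at most $n-2$ (III.10.6 of \cite{Ha}). By (1), a general $E\in\sV$ avoids these sets and crosses $B$ transversally. Let $C\in\sS$ meet $E$ at $x$. The image of the differential of $\mu|_{\rho^{-1}(\sS)}$ at $(C,x)$ has dimension at least $n-1$, and it lies in the two proper subspaces $T_x(B)$ and $V_x(C)$. So $V_x(C)=T_x(B)$, which does not contain $T_x(E)$.

(3) Suppose that this union $K$ has codimension at least 2. Over the simply connected set $X\setminus K$, the map $\Univ_{\sV}\to X$ is a connected unramified covering, hence bijective. A general $C\in\sV$ avoids $K$, so it meets no other member of $\sV$. Choose an irreducible hypersurface of $\sV$ containing a free line but not containing $C$. Its members sweep out a hypersurface of $X$ disjoint from $C$, a contradiction.
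\end{proof}

By (2), we may shrink $X_{\rm reg}$ so that every member of $\sW$ meeting it is transverse.

\begin{lemma}\label{l.curve}
For a general point $(C,x)\in\Univ_{\sV}$, there are a member $E$ of $\sV$ through $x$ and an irreducible projective curve $\widetilde T\subset\mu^{-1}(E)\cap\Univ_{\sV}$ through $(C,x)$ such that $\rho(\widetilde T)$ contains a non-free line.
\end{lemma}

\begin{proof}
Consider the triples $(C,x,E)$ with $C,E\in\sV$, $x\in C\cap E$ and $E$ free. They form a scheme \'etale over $\Univ_{\sV}$. So each component of its normalization $I$ has dimension $n$ and dominates $\Univ_{\sV}$. The projection from $I$ to the set $\sV^{\rm free}$ of free members $E$ is proper. Let $I\to S\to\sV^{\rm free}$ be its Stein factorization.

By Lemma \ref{l.general} (3), the closed subset of $I$ where $C$ is non-free maps onto $\sV^{\rm free}$. Its image in $S$ therefore contains a component $S_0$ of dimension $n-1$. As $I$ is normal, the general fibers of $I$ over $S_0$ are irreducible curves. Their images in $\Univ_{\sV}$ cover a dense Zariski open subset, and they are the required curves.
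\end{proof}

The next argument is taken from the proof of Theorem 8.5 of \cite{Hw}.

\begin{lemma}\label{l.skew}
Let $E\neq F$ be transverse lines. Let $T\subset\sL$ be an irreducible projective curve, infinitely many of whose members join a point of $E\setminus F$ to a point of $F$. Then every member of $T$ is free.
\end{lemma}

\begin{proof}
If $E$ and $F$ met, their plane would contain infinitely many lines of $X$, and so would lie in $X$. This is impossible because $\mu$ is \'etale along $E$. Thus $E$ and $F$ are skew. By irreducibility, every member of $T$ meets both.

Given $C_0\in T$, take a nonconstant holomorphic arc $C_t$ in $T$, and put $e(t)=C_t\cap E$ and $f(t)=C_t\cap F$. In an affine chart of $\BP^N$ containing $e(0)$ and $f(0)$, write
$$(\dot e(t),\dot f(t))=t^m\,(a(t),b(t)),\qquad (a(0),b(0))\neq0.$$
By symmetry, assume that $a(0)\neq0$, so that $a(0)$ spans $T_{e(0)}(E)$. For each $\lambda\in\C$, the vector $(1-\lambda)a(t)+\lambda b(t)$ is tangent to $X$ at $(1-\lambda)e(t)+\lambda f(t)$ when $t\neq0$, hence also when $t=0$. The resulting vector field along $C_0$ is the restriction of an affine vector field on the chart, so it is regular at infinity. It is thus a section of $T(X)|_{C_0}$ with value $a(0)$ at $e(0)$. Since $E$ is transverse, $C_0$ must be free.
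\end{proof}

Let $O\subset X_{\rm reg}$ be a small connected open set with web-structure $W_1,\dots,W_d$. Write $L_i(z)$ for the line tangent to $W_i$ at $z\in O$.

\begin{proposition}\label{p.directrix}
Fix $i$ and a general point $x\in O$. There is an index $j\neq i$ with the following property: a transverse line which meets $L_i(z)$ for all $z\in L_j(x)$ near $x$ must pass through $x$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l.curve} to $(L_i(x),x)$, and write $E=L_j(x)$. Since $\mu$ is \'etale there, the germ of $\widetilde T$ consists of the pairs $(L_i(z),z)$ with $z\in E$ near $x$. The set $T=\rho(\widetilde T)$ contains both a free and a non-free line, so it is a curve. Hence $L_i(z)$ moves with $z\in E$, and $j\neq i$. A transverse line meeting all these lines and missing $x$ would contradict Lemma \ref{l.skew}.
\end{proof}

\begin{proposition}\label{p.PB}
The web $\sW$ satisfies {\rm (P)} and {\rm (B)}.
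\end{proposition}

\begin{proof}
Given $i$, take $x$ and $j$ from Proposition \ref{p.directrix}. Suppose that $W_i+W_j$ is integrable. On its integral surface through $x$, the two foliations form a coordinate grid. So for $y\in L_i(x)\setminus\{x\}$ close to $x$, the line $L_j(y)$ meets $L_i(z)$ for all $z\in L_j(x)$ near $x$. It then contains $x$ as well as $y$, which gives the contradiction $L_j(y)=L_i(y)$. This proves (P).

For (B) we use a standard argument with Bott's connection. Let $\sG\subset T(X)$ be the saturated algebraic subsheaf generated under brackets by the span of the web-structure. The quotient $Q=T(X)/\sG$ is locally free, of rank $k$ say, outside a closed algebraic set $K$ of codimension at least 2. A general member $C$ of $\sW$ avoids $K$ and is tangent to $\sG$. Taking brackets with sections of $\sG$ defines a holomorphic connection on $Q|_C$, so $\det Q\cdot C=0$. Thus $\det Q$ is numerically trivial, hence trivial. The inclusion $\det Q^*\subset\Omega^k_X$ now gives a nonzero holomorphic $k$-form on $X\setminus K$, which extends to $X$. By (b), we have $k=0$.
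\end{proof}

\begin{proposition}\label{p.rigid}
Let $\theta:O\to X_{\rm reg}$ be an open embedding which carries germs of members of $\sW$ to germs of members of $\sW$. If there is an index $i$ with $\theta(z)\in L_i(z)$ for all $z\in O$, then $\theta$ is the identity.
\end{proposition}

\begin{proof}
Take a general $x\in O$ and $j$ from Proposition \ref{p.directrix}. Let $F$ be the member of $\sW$ containing the image of the germ of $L_j(x)$ at $x$. It is transverse, and it meets $L_i(z)$ at $\theta(z)$ for all $z\in L_j(x)$ near $x$. So $x\in F$. Since $\theta$ maps the germ of $L_i(x)$ into $L_i(x)$ and ${\rm d}\theta$ is injective, we have $F\neq L_i(x)$. Both $x$ and $\theta(x)$ lie on these two distinct lines, so $\theta(x)=x$.
\end{proof}

\section{Proof of Theorem \ref{t.line}}\label{s.last}

\begin{proof}
By Proposition \ref{p.PB}, Theorem \ref{t.main} applies. Let $Y$ be the normalization of $\Gamma$, with its generically finite projections $p:Y\to X$ and $p':Y\to X'$. Choose a dense Zariski open subset $Y_o\subset Y$ on which $(p,p')$ is injective and on which $p$ and $p'$ are \'etale with values in $X_{\rm reg}$ and $X'_{\rm reg}$. The two pulled-back web-structures define closed algebraic subsets of $\BP T(Y_o)$, each an unramified covering of $Y_o$. They coincide over a nonempty open set, by the assumption on $\varphi$. So they coincide over all of $Y_o$.

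Suppose that $p'$ is not birational. Away from a subset of codimension at least 2 in $X'$, it is finite and has nonsingular source. By (b), it is branched along some irreducible hypersurface $H\subset X'$. Over a general point of $H$ there is thus a point $r\in Y$ near which $p'$ is a cyclic covering of degree $e\geq2$ branched along $H$. By Lemma \ref{l.general} (1), a general member of $\sW'$ crosses $H$ transversally at such a point $p'(r)$. This member is free, so the nearby members foliate a neighborhood of $p'(r)$. Choose coordinates $(s,u)\in\C^{n-1}\times\C$ there, in which these members are the curves $s={\rm const}$ and $H=\{u=0\}$. Then $r$ has a polydisc neighborhood $\Delta$ with coordinates $(s,t)$ such that $p'(s,t)=(s,t^e)$. Put
$$\sigma(s,t)=(s,\zeta t),\qquad\mbox{where }\zeta^e=1,\ \zeta\neq1.$$

Take a small connected open set $\Delta_o\subset\Delta\cap Y_o$ with $\sigma(\Delta_o)\subset Y_o$, and define
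$$\theta=p\circ\sigma\circ(p|_{\Delta_o})^{-1}\quad\mbox{on }O=p(\Delta_o).$$
As $p'\circ\sigma=p'$, the map $\sigma$ preserves the common web-structure. So $\theta$ carries germs of members of $\sW$ to germs of members of $\sW$. The foliation $s={\rm const}$ on $\Delta_o$ is the pull-back of some $W_i$ on $O$. By the identity theorem, $p$ maps the entire disc $s={\rm const}$ in $\Delta$ through a point $y\in\Delta_o$ into the line $L_i(p(y))$. This disc contains $\sigma(y)$, so $\theta(z)\in L_i(z)$ for all $z\in O$. Proposition \ref{p.rigid} gives $p\circ\sigma=p$ on $\Delta_o$, contradicting the injectivity of $(p,p')$ on $Y_o$.

Hence $p'$ is birational, and by symmetry so is $p$. Thus $\varphi$ extends to a birational map $\Phi:X\dashrightarrow X'$. We finish as in Proposition 4.4 of \cite{HM01} and Proposition 8.7 of \cite{Hw}. By Lemma \ref{l.general} (1), a general member $C$ of $\sW$ lies in the domain of $\Phi$. Its image is a member of $\sW'$ through a general point of $X'$, so it avoids any prescribed algebraic subset of codimension at least 2. Since $C$ meets every hypersurface, $\Phi$ contracts no hypersurface. The same holds for $\Phi^{-1}$, so $\Phi$ is an isomorphism in codimension 1. By Hartogs extension, it identifies $H^0(X,K_X^{-m})$ with $H^0(X',K_{X'}^{-m})$. For large $m$, these spaces embed the Fano manifolds $X$ and $X'$. Therefore $\Phi$ is biregular.
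\end{proof}

\end{document}
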